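\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{{\bf Associative algebras for weak modules of quasi-lisse vertex operator algebras}}
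\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type. We extend the classification of $V$-modules by associative algebras to weak modules that are not lower bounded. Every irreducible weak module has a rational slope $r$ and, when $r>0$, a leading prime $\pp$ in $V/C_2(V)$. For each $r$ and each $\pp$ in the symplectic locus of the associated variety, we construct a Noetherian algebra $A^{r,\pp}(V)$. We prove that an irreducible weak module with these invariants is determined by a simple $A^{r,\pp}(V)$-module. When $\pp$ is maximal, the algebra is the tensor product of a Weyl algebra and a finite-dimensional algebra. Its module category is then equivalent to the category of Whittaker $V$-modules of type $(r,\pp)$, so it detects irreducibility and complete reducibility. The symplectic locus is dense when $V$ is quasi-lisse. Neither simplicity nor self-duality of $V$ is assumed.
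\end{abstract}

\section{Introduction}

Highest weight modules are a small part of the irreducible modules for a Lie algebra, and many of the others can also be described by smaller associative algebras. Skryabin's equivalence \cite{S} does this for Whittaker modules. Block \cite{B} did it for all irreducible modules of $\mathfrak{sl}_2$ and of the first Weyl algebra.

For a vertex operator algebra $V$, the counterpart of highest weight theory is given by the algebras $A(V)$ of Zhu \cite{Z}, $A_n(V)$ of Dong, Li and Mason \cite{DLM}, and $A^{\infty}(V)$ and $A^N(V)$ of Huang \cite{H2}. Huang's aim was to replace the topological enveloping algebra of \cite{FZ} by an algebra without infinite sums. All of these algebras describe lower-bounded modules. If $V$ is $C_2$-cofinite, there are no other irreducible weak modules \cite{ABD}. Dong, Gao, Ren and Zhu \cite{DGRZ} have recently shown that a simple finitely strongly generated $V$ of CFT type is $C_2$-cofinite whenever $A(V)$ is finite dimensional. Outside this class, weak modules have been studied for particular algebras, such as the Virasoro algebra \cite{MZ} and affine $\mathfrak{sl}_2$ \cite{ALZ}. The natural class to consider next is that of the quasi-lisse algebras \cite{AK}, for which the associated variety $X_V=\operatorname{Specm}V/C_2(V)$ has finitely many symplectic leaves.

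In this paper we construct associative algebras for weak modules that are not lower bounded. Let $V$ be finitely strongly generated and of CFT type. We attach to each irreducible weak module a rational number $r\ge0$, its slope. Lower-bounded modules have slope $0$. When $r>0$, we also attach a prime ideal $\pp$ of $V/C_2(V)$, its leading prime. We call $\pp$ symplectic if the rank of the Poisson bracket at $\pp$ equals the dimension of $X_V$ there. For quasi-lisse $V$, this holds on a dense open subset of $X_V$.

Our first main result, Theorem \ref{main1}, concerns a symplectic closed point $p$. The category of Whittaker modules of slope $r$ and leading term $p$ is equivalent to the category of all modules for
$$A^{r,p}(V)=\A_N\otimes D.$$
Here $\A_N$ is a Weyl algebra of explicitly given rank and $D$ is finite dimensional. In particular, the irreducible modules of this type form finitely many families, each parametrized by the simple $\A_N$-modules.

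Our second main result, Theorem \ref{main2}, does not assume that a Whittaker vector exists. For every symplectic prime $\pp$ there is a Noetherian algebra $A^{r,\pp}(V)$ whose simple modules determine the irreducible weak modules of slope $r$ and leading prime $\pp$. For the admissible affine algebras of $\mathfrak{sl}_2$ and for the Deligne series at level $-h^\vee/6-1$, these algebras and $A(V)$ account for every irreducible weak module.

These results fall short of a description of all weak modules for all quasi-lisse algebras in two ways. We do not treat leading primes in the smaller symplectic leaves. For a nonmaximal prime, we obtain an injection into the set of simple $A^{r,\pp}(V)$-modules and do not claim that it is onto.

Several ideas are borrowed. The slope is modelled on the depth of Moy and Prasad \cite{MP}. Our change of coordinate uses Huang's formula \cite{H1} and a twisted form of Li's $\phi$-coordinated modules \cite{Li4}. The filtration in Section 3 is a simpler relative of the one in \cite{DGRZ}. Section 4 is a vertex algebra version of the splitting theorems of Weinstein \cite{W} and Losev \cite{Lo}; free field realizations of this shape were proposed in \cite{BMR}. The finiteness argument in Section 5 adapts those of \cite{GN} and \cite{MNT}. The localization in Section 6 follows \cite{B} and \cite{Ma}.

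The paper is arranged as follows. Section 2 introduces slopes and the change of coordinate. Section 3 identifies Whittaker modules with continuous modules for a completion of $V$. Section 4 determines this completion at a symplectic point. The two main theorems are proved in Sections 5 and 6.

\section{Slopes of weak modules and a change of coordinate}

Let $K$ be a finitely generated extension field of $\C$. The case $K\ne\C$ is needed only for Section 6. Let $V$ be a vertex operator algebra over $K$ of CFT type, with conformal vector $\omega$. Fix a finite set $S$ of homogeneous strong generators of positive weight. Put $T=L(-1)$ and $R=V/C_2(V)$, and let $R_+$ be the ideal of elements of positive weight. On a weak module we write $Y(a,t)=\sum a_{(n)}t^{-n-1}$. We put $a(n)=a_{(\wt a+n-1)}$ for homogeneous $a$ and extend this notation linearly.

Let $v=a^1_{(-n_1)}\cdots a^k_{(-n_k)}\one$ with $n_i\ge1$. Its vertex operator is a normally ordered product. So $v_{(l)}$ acts on each vector as a finite linear combination of products, in some order, of modes
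\begin{equation}\label{expand}
a^1_{(l_1)},\dots,a^k_{(l_k)}\qquad\mbox{with}\qquad\sum_i(l_i+n_i)=l+1.
\end{equation}
The {\it mass} of a product of modes of elements of $S$ is the sum of the weights of these elements. By (\ref{expand}) and the commutator formula, permuting the factors changes such a product by products of smaller mass.

For a weak module $W$ and a real number $r\ge0$, let
$$\Omega^r(W)=\{w\in W\mid a(n)w=0\mbox{ for }a\in S,\ n>r\wt a\}.$$

\begin{lemma}\label{kill}
Let $w\in\Omega^r(W)$ and let $v^1,\dots,v^k\in V$ be homogeneous. If $\sum n_i>r\sum\wt v^i$, then $v^1(n_1)\cdots v^k(n_k)w=0$. In particular, $\Omega^r(W)$ does not depend on $S$.
\end{lemma}
\pf
By (\ref{expand}) we may assume $v^i\in S$. We use induction on the mass. Commutators lower the mass and preserve $\sum n_i$, so the factors may be permuted. One factor has $n_i>r\wt v^i$, and we move it to the right.
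\epfv

\begin{prop}\label{Raction}
For $r>0$, the formula $a\cdot w=a(r\wt a)w$ makes $\Omega^r(W)$ an $R$-module. Here $a(n)=0$ for $n\notin\Z$.
\end{prop}
\pf
These operators preserve $\Omega^r(W)$ by Lemma \ref{kill}. If $i+j=r(\wt a+\wt b)$, the same lemma gives $[a(i),b(j)]w=0$, because $r>0$. Hence only $i=r\wt a$ contributes to the normally ordered product, and $(a_{(-1)}b)\cdot w=a\cdot(b\cdot w)$. The vector $(a_{(-2)}b)\cdot w$ involves only products of $a(i)$ and $b(j)$ with $i+j=r(\wt a+\wt b+1)$, so it is $0$.
\epfv

\begin{thm}\label{slope}
For a weak module $W\ne0$, there is a least $r\ge0$ such that $\Omega^r(W)\ne0$. It satisfies $r\wt a\in\Z$ for some $a\in S$, or $r=0$. If $r>0$, no nonzero element of $\Omega^r(W)$ is annihilated by $R_+$.
\end{thm}
\pf
Each vector lies in $\Omega^r(W)$ for large $r$, and $\Omega^r(W)$ depends only on the integers $\lfloor r\wt a\rfloor$, $a\in S$. This gives the first two assertions. A vector in $\Omega^r(W)$ annihilated by $R_+$ lies in $\Omega^{r-\epsilon}(W)$ for small $\epsilon>0$.
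\epfv

We call this number the {\it slope} of $W$. From now on, $r$ is a positive rational number with denominator $m$. Let $V^\alpha$, $\alpha\in\Z/m\Z$, be the sum of the weight spaces $V_n$ with $n\in\alpha$. On $\Omega^r(W)$, the space $V^\alpha$ acts as $0$ for $\alpha\ne0$.

\begin{defn}
{\rm Let $p:R\to K$ be a homomorphism of $K$-algebras, viewed also as a functional on $V$, such that $p(V^\alpha)=0$ for $\alpha\ne0$. A {\it Whittaker vector of type $(r,p)$} is a nonzero $w\in\Omega^r(W)$ on which $R$ acts through $p$. The category $\Wh_{r,p}(V)$ of {\it Whittaker modules} consists of the weak modules all of whose nonzero quotients contain such a vector.}
\end{defn}

We now pass to the coordinate in which the vector field $t^{r+1}\partial_t$ is constant. Its flow is
$$\phi(t,z)=t\,\theta(t^rz),\qquad\theta(u)=(1-ru)^{-1/r}.$$
Call a vertex algebra $B$ {\it $m$-graded} if $B=\bigoplus_{\alpha\in\Z/m\Z}B^\alpha$, with $\one\in B^0$ and $(B^\alpha)_{(n)}B^\beta\subset B^{\alpha+\beta-n-1}$.

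\begin{defn}
{\rm An {\it $r$-module} for an $m$-graded vertex algebra $B$ is a vector space $W$ with linear maps
$$B^\alpha\to t^{r\alpha}\Hom(W,W((t))),\qquad a\mapsto Y_r(a,t)=\sum_\nu a[\nu]t^{-\nu},$$
such that $Y_r(\one,t)=1$ and, for $a,b\in B$ and sufficiently large $k$,
\begin{align}
(t_1-t)^k[Y_r(a,t_1),Y_r(b,t)]&=0,\label{loc}\\
\left((t_1-t)^kY_r(a,t_1)Y_r(b,t)\right)\big|_{t_1=\phi(t,z)}&=(\phi(t,z)-t)^k\,Y_r(Y(a,z)b,t).\label{ass}
\end{align}
We call $\nu\in\frac1m\Z$ the {\it index} of the mode $a[\nu]$.}
\end{defn}

Define $c_j(\mu,n)$ by $\theta(u)^{\mu+r}(\theta(u)-1)^n=\sum_{j\ge n}c_j(\mu,n)u^j$. Note that $c_n(\mu,n)=1$.

\begin{lemma}
Conditions (\ref{loc}) and (\ref{ass}) together are equivalent to the identities
\begin{align}\label{jac}
&\res_{t_1}t_1^{\mu-1}\Big((t_1-t)^nY_r(a,t_1)Y_r(b,t)-(-t+t_1)^nY_r(b,t)Y_r(a,t_1)\Big)\nonumber\\
&\qquad=\sum_{j\ge n}c_j(\mu,n)\,t^{\mu+n+(j+1)r}\,Y_r(a_{(j)}b,t)
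\end{align}
for $a\in B^\alpha$, $b\in B$, $\mu\in-r\alpha+\Z$ and $n\in\Z$.
\end{lemma}
\pf
For large $n$, (\ref{jac}) is (\ref{loc}). Assume (\ref{loc}) and put $P(t_1,t)=(t_1-t)^kY_r(a,t_1)Y_r(b,t)$. The left-hand side of (\ref{jac}) is then $\res_yy^{n-k}(t+y)^{\mu-1}P(t+y,t)$. Substitute $y=\phi-t$, where $\phi=\phi(t,z)$. Since $\partial_z\phi=\phi^{r+1}$, we obtain
$$\res_z\phi^{\mu+r}(\phi-t)^{n-k}P(\phi,t).$$
The right-hand side of (\ref{jac}) is $\res_z\phi^{\mu+r}(\phi-t)^nY_r(Y(a,z)b,t)$. These agree for all $n$ exactly when (\ref{ass}) holds.
\epfv

Let $Y_r^+(a,t)$ and $Y_r^-(a,t)$ be the parts of $Y_r(a,t)$ with $\nu\ge0$ and $\nu<0$, respectively. We shall use three consequences of the axioms:
\begin{align}
[a[\mu],b[\nu]]&=\sum_{j\ge0}c_j(\mu,0)\,(a_{(j)}b)[\mu+\nu+(j+1)r],\label{comm}\\
Y_r(a_{(-1)}b,t)&=Y_r^-(a,t)Y_r(b,t)+Y_r(b,t)Y_r^+(a,t)-\sum_{j\ge0}c_jt^{(j+1)r}Y_r(a_{(j)}b,t),\label{normal}\\
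(Ta)[\nu]&=-(\nu+r)\,a[\nu+r].\label{der}
\end{align}
The first is (\ref{jac}) for $n=0$. The second is (\ref{jac}) for $n=-1$ and $0\le\mu<1$, with $c_j=c_j(\mu,-1)$. The third follows from (\ref{ass}) with $b=\one$.

\begin{prop}\label{change}
The category of weak $V$-modules is isomorphic to the category of $r$-modules for $V$. For homogeneous $a$, there is a sum $a'$ of vectors of smaller weights such that
\begin{equation}\label{modes}
a[\nu]=(a+a')(\nu+r\wt a).
\end{equation}
\end{prop}
\pf
The operators $L(j)$, $j\ge0$, attach to each formal coordinate change $\rho$ an operator $G(\rho)$ on $V$. This assignment is multiplicative, and $G(cz)=c^{L(0)}$. Huang's formula \cite{H1} states that
$$G(\rho)Y(a,z)=Y(G(\rho_z)a,\rho(z))G(\rho),\qquad\rho_z(y)=\rho(z+y)-\rho(z).$$
For $\rho(z)=\phi(t,z)-t$, the operator is $G_t=t^{L(0)}G(\theta-1)t^{rL(0)}$. Since $\phi$ is a flow, we obtain
\begin{equation}\label{huang}
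G_tY(a,z)=Y(G_{\phi(t,z)}a,\phi(t,z)-t)G_t.
\end{equation}
The axioms for a weak module are equivalent to (\ref{loc}) and (\ref{ass}) with $t+y$ in place of $\phi(t,z)$; see \cite{DoLM}, which also treats twisted modules. Put $Y_r(a,t)=Y(G_ta,t)$. By (\ref{huang}), the substitution $y=\phi(t,z)-t$ turns the axioms for $Y$ into those for $Y_r$. Both $G_t$ and this substitution are invertible. Formula (\ref{modes}) holds with $a+a'=G(\theta-1)a$.
\epfv

By (\ref{modes}) and induction on weight, $\Omega^r(W)$ is the space annihilated by all modes of positive index. An element $a\in V$ acts on it as $a[0]$.

\section{Whittaker modules and a completion of $V$}

Fix $p$ as above and put $S_p=\{a-p(a)\one\mid a\in S\}$. Give the mode $a_{(n)}$ of $a\in S_p$ the degree $-n-\frac12$. Let $F^d$ be the span of the vectors
\begin{equation}\label{word}
a^1_{(-n_1)}\cdots a^k_{(-n_k)}\one,\qquad a^i\in S_p,\quad 1\le n_1\le\dots\le n_k,
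\end{equation}
of total degree at least $d$.

\begin{lemma}\label{filt}
The spaces $F^d$ are $m$-graded and have finite codimension. We have $F^0=V$, $F^{1/2}=\ker p$ and
\begin{equation}\label{fprod}
(F^d)_{(n)}F^{d'}\subset F^{d+d'-n-1}.
\end{equation}
For $d>0$, the space $F^d$ lies in the span of the vectors $T^ka$ with $k+\frac12\ge d$ and the vectors $(T^ka)_{(-1)}b$ with $k\ge0$, $b\in F^{d/2}$, where $a\in S_p$.
\end{lemma}
\pf
The elements of $S_p$ strongly generate $V$. Let $a,b\in S_p$ and $j\ge0$. By (\ref{expand}), the mode $(a_{(j)}b)_{(n+n'-j)}$ is a combination of products of degree at least $-n-n'-1$. This number is the degree of $a_{(n)}b_{(n')}$. So permuting modes changes a product by products of smaller mass and no smaller degree.

By induction on the mass, every product of modes of $S_p$ of degree at least $d$ sends $\one$ into $F^d$. This gives $F^0=V$ and, with (\ref{expand}), the inclusion (\ref{fprod}). Only finitely many vectors (\ref{word}) have degree less than $d$, and $p$ vanishes on all of them except $\one$. For the last assertion, note that when $k\ge2$ the first factor in (\ref{word}) carries at most half of the degree.
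\epfv

For a vector $w$ in an $r$-module, let $o_w(d)$ be the infimum of the orders in $t$ of the series $Y_r(v,t)w$, $v\in F^d$. We call $w$ {\it continuous} if $o_w(d)\to\infty$ as $d\to\infty$. Since $F^d$ has finite codimension, $o_w(0)>-\infty$ in this case. Let $W^c$ be the space of continuous vectors. We call $W$ continuous if $W=W^c$.

\begin{lemma}\label{cont}
The space $W^c$ is a submodule. If $a[\nu]w\in W^c$ for all $a\in S_p$ and $\nu\ge0$, then $w\in W^c$.
\end{lemma}
\pf
Let $w\in W^c$ and fix a mode $a[\mu]$ and a number $c$. Apply (\ref{comm}) to $w$, with $\nu\ge-c$. Only boundedly many $j$ contribute, independently of $b$. By (\ref{fprod}), $b[\nu]a[\mu]w=0$ for $b\in F^d$ when $d$ is large. So $W^c$ is a submodule.

Now assume the hypothesis of the second assertion. By (\ref{der}), only finitely many of the series $Y_r^+(T^ka,t)w$, $a\in S_p$, $k\ge0$, are nonzero. They are polynomials in $t^{-1/m}$ with coefficients in $W^c$. Apply (\ref{normal}) for $(T^ka)_{(-1)}b$ to $w$. The order of the second term is bounded below and tends to $\infty$ with the filtration degree of $b$, uniformly in $a$ and $k$. The first and third terms involve vectors of smaller weight and contain an additional positive power of $t$. Induction on weight gives $o_w(0)>-\infty$.

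Suppose that the nondecreasing function $o_w$ is eventually equal to a finite number $o$. Let $d$ be large and $b\in F^{d/2}$. The first two terms have order at least $o+1/m$. The $j$-th summand of the third has order at least $(j+1)r+o_w(d/2-j-1)$, which is at least $o+1/m$ for all $j$. Also, the order of $Y_r(T^ka,t)w$ tends to $\infty$ with $k$. Lemma \ref{filt} now gives $o_w(d)\ge o+1/m$, a contradiction.
\epfv

\begin{prop}\label{whit}
A weak module lies in $\Wh_{r,p}(V)$ if and only if it is continuous. This category is closed under submodules, quotients, direct sums and extensions. Its irreducible objects are the irreducible weak modules containing a Whittaker vector of type $(r,p)$.
\end{prop}
\pf
By Lemma \ref{cont}, $W/W^c$ has no Whittaker vector. So objects of $\Wh_{r,p}(V)$ are continuous.

Conversely, let $W\ne0$ be continuous, with slope $s$. Suppose $s>r$ and take $0\ne w\in\Omega^s(W)$. By (\ref{modes}),
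$$a(s\wt a)w=a[(s-r)\wt a]w,$$
which is $0$ when $\wt a$ is large. So a power of $R_+$ annihilates $w$, contrary to Theorem \ref{slope}. Hence there is $0\ne w\in\Omega^r(W)$. The image of $F^d$ in $R$ is $(\ker p)^{2d}$ for $d\in\frac12\N$, and it annihilates $w$ for large $d$. Thus $W$ has a Whittaker vector. The same applies to every nonzero quotient of $W$.

The remaining assertions follow from the two descriptions of the category and Lemma \ref{cont}.
\epfv

Call a vector $w$ {\it bounded} if there is $\kappa$ such that every product of modes of total index greater than $\kappa$ annihilates $w$. The bounded vectors form a submodule.

\begin{lemma}\label{bounded}
Elements of $\Omega^r(W)$ are bounded, with $\kappa=0$. Every vector in a continuous module is bounded.
\end{lemma}
\pf
By (\ref{comm}), permuting a product changes it by shorter products of larger total index. So, by induction on length, it suffices to consider products whose rightmost factor has positive index. This gives the first assertion.

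Let $W$ be continuous, and let $w$ be a Whittaker vector modulo the submodule of bounded vectors. The vectors $a[\nu]w$ with $a\in V$ and $\nu>0$ vanish for large $\nu$ and span a finite-dimensional space of bounded vectors. So $w$ is bounded, a contradiction. By Proposition \ref{whit}, the quotient of $W$ by its bounded vectors is $0$.
\epfv

Let $\widehat V=\varprojlim V/F^d$, and write $F^d$ also for the closure of $F^d$. By (\ref{fprod}), all the products $a_{(n)}b$ extend continuously to $\widehat V$. In each of the three sums in the component form of the Jacobi identity, the $i$-th term lies in $F^{i-c}$, with $c$ independent of the vectors. So the Jacobi identity holds in $\widehat V$ with convergent sums. The truncation axiom may fail.

\begin{prop}\label{dense}
Let $B\subset\widehat V$ be a dense $m$-graded subspace which contains $\one$, is closed under all products and satisfies the truncation axiom. Then $B$ is a vertex algebra, and $\Wh_{r,p}(V)$ is isomorphic to the category of $r$-modules for $B$ that are continuous for the filtration $B\cap F^d$.
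\end{prop}
\pf
The first assertion follows from the preceding paragraph. In a continuous module for $V$ or for $B$, the map $a\mapsto a[\nu]w$ is locally constant, so it extends uniquely to $\widehat V$. Apply a coefficient of (\ref{jac}) to a fixed vector $w$. Since $o_w(0)>-\infty$, only finitely many terms occur, independently of $a$ and $b$. Each term is locally constant in $(a,b)$. So (\ref{jac}) passes from either dense subspace to $\widehat V$, and then to the other.
\epfv

\section{The completion at a symplectic point}

Let $2n$ be the rank of the skew-symmetric form $(a,b)\mapsto p(a_{(0)}b)$ on $V$. We call $p$ {\it symplectic} if the dimension of the local ring $R_p$ is at most $2n$. The proof of Proposition \ref{slice} shows that equality then holds. In this section and the next, $p$ is symplectic.

The radical of the form contains $K\one+F^1$. So we can choose $x_1,\dots,x_{2n}\in S_p$ such that the matrix $J_{ij}=p((x_i)_{(0)}x_j)$ is invertible. Let $\Delta_i$ be the weight of the corresponding element of $S$.

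\subsection{Splitting off free fields}

\begin{prop}\label{darboux}
After adding to each $x_i$ an element of $F^1\cap\widehat V^{\Delta_i}$, we have
$$(x_i)_{(k)}x_j=\delta_{k0}J_{ij}\one\qquad\mbox{for }k\ge0.$$
\end{prop}
\pf
By (\ref{fprod}), $\gr V=\bigoplus F^d/F^{d+1/2}$ is a $\frac12\N$-graded vertex algebra. The symbols of the $x_i$ satisfy the required relations in it. Let $x^j$ be the linear combinations with $(x_i)_{(0)}x^j=\delta_{ij}\one$, and put $q_j^{(k)}=k!\,x^j_{(-k-1)}$. The modes $(x_i)_{(k)}$, $k\ge0$, lower degrees. Let $C$ be their common kernel. The algebraic Stone--von Neumann theorem gives
$$\gr V=K[q_j^{(k)}]\otimes C,\qquad[x_i{}_\lambda v]:=\sum_{k\ge0}\frac{\lambda^k}{k!}(x_i)_{(k)}v=\sum_{k\ge0}\lambda^k\frac{\partial v}{\partial q_i^{(k)}}.$$
The operator $T$ preserves $C$ and sends $q_j^{(k)}$ to $q_j^{(k+1)}$.

Consider the de Rham complex in the variables $q_j^{(k)}$ with coefficients in $C$. Its quotient by the image of $T$ is the variational complex \cite{BDK}. Contraction with the Euler vector field in the $q_j^{(k)}$ commutes with $T$. Its anticommutator with the differential is the sum of the polynomial degree and the form degree. So the variational complex is exact in positive form degrees.

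Now work in $V$ and give $\lambda$ degree $1$. Suppose that
$$[x_i{}_\lambda x_j]=J_{ij}\one+c_{ij}(\lambda),$$
where $c_{ij}(\lambda)$ has total filtration degree at least $d>0$. Initially this holds with $d=\frac12$. Let $\bar c_{ij}(\lambda)\in(\gr V)[\lambda]$ be the part of degree $d$. Skew-symmetry gives $\bar c_{ij}(\lambda)=-\bar c_{ji}(-\lambda-T)$, and the Jacobi identity gives
$$[x_i{}_\lambda\bar c_{jl}(\mu)]-[x_j{}_\mu\bar c_{il}(\lambda)]=[\bar c_{ij}(\lambda){}_{\lambda+\mu}x_l].$$
If $dq_i^{(k)}$ is recorded by the subscript $i$ and the monomial $\lambda^k$, these equations say that $\bar c$ is a closed variational $2$-form. By exactness,
$$\bar c_{ij}(\lambda)=[x_i{}_\lambda v_j]+[v_i{}_\lambda x_j]$$
for some $v_i\in\gr V$. Taking homogeneous components, we may assume that $v_i$ has degree $d+\frac12$ and $m$-degree $\Delta_i$. Subtracting lifts of the $v_i$ from the $x_i$ replaces $d$ by $d+\frac12$, since the quadratic error has degree at least $2d$. These corrections converge in $\widehat V$.
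\epfv

From now on, $x_i$ and $q_i^{(k)}$ denote the corrected vectors and operators. The $x_i$ generate a $\beta\gamma$ vertex algebra $M\subset\widehat V$. Let $\widehat U$ be the common kernel of the $(x_i)_{(k)}$, $k\ge0$. It is closed under all products, and its modes commute with those of $M$. The operator
$$\pi=\prod_{i,k}\ \sum_{l\ge0}\frac{(-1)^l}{l!}\big(x^i_{(-k-1)}\big)^l\big((x_i)_{(k)}\big)^l$$
converges, preserves the filtration and the $m$-grading, and projects $\widehat V$ onto $\widehat U$. Hence $\gr\widehat U=C$, and $\widehat V$ is the completed tensor product of $M$ and $\widehat U$.

\subsection{The grading of the transversal factor}

We use Levi's lemma \cite{Le} in the following form. Modulo the coefficients of $(\sum_{i\ge0}y_it^i)^\ell$, a commutative monomial $y_{i_1}\cdots y_{i_l}$ is $0$ if $\sum i_j<l^2/\ell-l$. By the Cauchy--Schwarz inequality, a nonzero monomial of length $l$ in the coefficients of at most $s$ such series satisfies
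\begin{equation}\label{levi}
\sum_ji_j\ge\frac{l^2}{s\ell}-l.
\end{equation}
Fix an embedding of the abstract field $K$ into $\C$. Statements about eigenvalues and their real parts are made after extending scalars along this embedding.

\begin{prop}\label{slice}
There are a dense $m$-graded vertex subalgebra $U\subset\widehat U$ and a vector $e\in U^2$ with the following properties.
\begin{enumerate}
\item $e_{(0)}=T$ on $U$.
\item $U$ is the direct sum of the generalized eigenspaces $U_\lambda$ of $H=e_{(1)}$. We have $e\in U_2$ and $(U_\lambda)_{(k)}U_\mu\subset U_{\lambda+\mu-k-1}$.
\item The subspaces $\bigoplus_{\Re\lambda>c}U_\lambda$ have finite codimension and define the topology of $U$.
\item $U/C_2(U)$ is a finite-dimensional local algebra.
\end{enumerate}
\end{prop}
\pf
Put $e=\pi(\omega)$ for the moment. Expand $\omega$ in monomials in the $q_i^{(k)}$ with coefficients in $\widehat U$. For $u\in\widehat U$, the nonconstant monomials contribute to $\omega_{(0)}u$ only terms annihilated by $\pi$. Hence $Tu=\pi(\omega_{(0)}u)=e_{(0)}u$. For $H=e_{(1)}$, the commutator formula now gives
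\begin{equation}\label{H}
[H,u_{(k)}]=(Hu)_{(k)}-(k+1)u_{(k)}.
\end{equation}

Let $E^j\subset\widehat U$ be the closed span of the vectors $u^1_{(-k_1-1)}\cdots u^l_{(-k_l-1)}\one$ with $u^i\in\widehat U$, $k_i\ge0$ and $\sum k_i\ge j$. Then $E^j\subset F^j$ and $HE^j\subset E^j$. Induction on $l$ gives $u_{(k)}E^j\subset E^{j-k}$ for $k\ge0$. As in \cite{Li3}, this inclusion and the Jacobi identity have two consequences. First, $Q=\widehat U/E^1$ is a commutative algebra. Second, the $u_{(-k-1)}$, $k\ge0$, induce commuting operators of degree $k$ on $\bigoplus E^j/E^{j+1}$, and $u\mapsto\sum_{k\ge0}u_{(-k-1)}t^k$ induces an algebra homomorphism defined on $Q$. The infinite sums in these computations converge within the closed subspaces $E^j$.

Reducing modulo $E^1$ and setting $q_i^{(k)}=0$ for $k\ge1$ gives a continuous surjection
$$\widehat V\to Q[[q_1^{(0)},\dots,q_{2n}^{(0)}]].$$
It annihilates $C_2(V)$ and respects the $(-1)$-products. So the target is a quotient of the completion of $R_p$. Since $\dim R_p\le2n$, the algebra $Q$ is local and finite dimensional.

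By (\ref{H}), $H$ acts on $Q$ as a derivation. It therefore preserves the nilradical, which is the maximal ideal. Choose a basis $y_1,\dots,y_s$ of this ideal consisting of $m$-homogeneous generalized eigenvectors. Let $h$ bound the absolute values of the eigenvalues, and choose $\ell$ with $y_i^\ell=0$. The space $E^j/E^{j+1}$ is spanned by monomials in the $(y_i)_{(-k-1)}$ with $\sum k=j$. By (\ref{levi}), a nonzero monomial has length $l=O(1+\sqrt j)$. It is a generalized eigenvector of $H$ whose eigenvalue has real part at least $j-hl$.

Thus each $E^j/E^{j+1}$ is finite dimensional, and the real parts of the eigenvalues on it tend to $\infty$ with $j$. The $E^j$ are closed of finite codimension, hence open, so $\widehat U=\varprojlim\widehat U/E^j$. It follows that $\widehat U$ is the product of its finite-dimensional generalized eigenspaces. Let $U$ be the space of $H$-finite vectors. Property 3 is now clear, and (\ref{H}) gives the rule for the products. In particular, $U$ satisfies the truncation axiom. Also $U/C_2(U)=Q$, because $E^1$ is the closure of $C_2(U)$.

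Finally, replace $e$ by its component in $U_2$. This does not change $e_{(0)}$ or $e_{(1)}$, since $T$ and $H$ shift the grading by $1$ and $0$.
\epfv

\section{Whittaker modules and $A^{r,p}(V)$-modules}

By Propositions \ref{dense} and \ref{slice}, $\Wh_{r,p}(V)$ is the category of continuous $r$-modules for $M\otimes U$. By (\ref{comm}),
\begin{equation}\label{ccr}
[x_i[\mu],x_j[\nu]]=J_{ij}\,\delta_{\mu+\nu+r,0}\qquad(\mu\in-r\Delta_i+\Z,\ \nu\in-r\Delta_j+\Z).
\end{equation}
The modes of index $\nu\ge0$ commute with each other and are paired nondegenerately with those of index $\nu\le-r$. The remaining modes commute with all of these and generate a Weyl algebra $\A_N$ over $K$, where
\begin{equation}\label{N}
2N=\#\{(i,\nu)\mid1\le i\le2n,\ \nu\in-r\Delta_i+\Z,\ -r<\nu<0\}.
\end{equation}
For integral $r$, we have $N=n(r-1)$. Let $\mathcal U$ be the category of continuous $r$-modules for $U$.

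\begin{prop}\label{svn}
Taking the common kernel of the $x_i[\nu]$, $\nu\ge0$, gives an equivalence from $\Wh_{r,p}(V)$ to the category of objects of $\mathcal U$ with a commuting action of $\A_N$.
\end{prop}
\pf
By (\ref{loc}), (\ref{ass}) and (\ref{comm}), an $r$-module structure for $M\otimes U$ is a pair of commuting $r$-module structures, with $Y_r(a\otimes u,t)=Y_r(a,t)Y_r(u,t)$. Since the fields commute, the order of $Y_r(a\otimes u,t)w$ is at least the sum of the orders of $Y_r(a,t)w$ and $Y_r(u,t)w$. So the structure is continuous exactly when both members of the pair are.

An $r$-module for $M$ is the same as a representation of (\ref{ccr}) in which each vector is annihilated by the modes of large index. Indeed, in such a representation the fields $t^{-(r+1)/2}Y_r(x_i,t)$ satisfy the commutation relations of twisted $\beta\gamma$ fields. They therefore define a twisted $M$-module \cite{Li1}. Give $M$ the conformal vector for which the $x_i$ have weight $\frac12$. The proof of Proposition \ref{change} turns this twisted module into an $r$-module with the given fields $Y_r(x_i,t)$. By (\ref{normal}) and (\ref{der}), these fields determine all the others.

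Let $W\in\Wh_{r,p}(V)$. The vectors annihilated by all sufficiently long products of the $x_i[\nu]$, $\nu\ge0$, form a submodule. The quotient has no Whittaker vector, so it is $0$. The Stone--von Neumann theorem gives
$$W=K[x_i[\nu]\mid\nu\le-r]\otimes W_0,$$
where $W_0$ is the common kernel. Conversely, a module of this form is generated over $M$ by $W_0$. Lemma \ref{cont} holds for $M$ and its generators $x_i$ with the same proof. So such a module is continuous for $M$.
\epfv

Each $W_0\in\mathcal U$ gives a Whittaker $V$-module by way of $\A_N\otimes W_0$. As a $U$-module, this is a direct sum of copies of $W_0$. Hence all vectors of $W_0$ are bounded. Also, if $W_0\ne0$, it contains a nonzero vector annihilated by all modes of positive index.

Put $\LL=e[-2r]$. Since $\theta(u)^{-r}=1-ru$, formulas (\ref{comm}) and (\ref{der}) give
$$[\LL,u[\nu]]=-\nu\,u[\nu]-r\,(Hu)[\nu]\qquad(u\in U).$$
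For $u\in U_\lambda$, we call $\nu+r\lambda$ the {\it degree} of $u[\nu]$. A mode of degree $\delta$ lowers generalized eigenvalues of $\LL$ by $\delta$. The identities (\ref{jac}) are homogeneous for the degree, and $\LL$ has degree $0$.

\begin{lemma}\label{span}
For $\kappa,c\ge0$ there are numbers $d(\kappa,c)$ and $c(\kappa)$ with the following properties. Let $W\in\mathcal U$, and let $w\in W$ be annihilated by all modes of index greater than $\kappa$.
\begin{enumerate}
\item The products of modes whose degrees have real part at least $-c$, applied to $w$, span a space of dimension at most $d(\kappa,c)$.
\item The products of modes whose degrees have real part greater than $c(\kappa)$ annihilate $w$.
\end{enumerate}
\end{lemma}
\pf
Let $W_\delta$ be spanned by the products of degree $\delta$ applied to $w$. The external direct sum $\widetilde W=\bigoplus_\delta W_\delta$ is a graded $r$-module generated by $w$. Let $G^\sigma\subset\widetilde W$ be spanned by the products of total index at least $\sigma$ applied to $w$. These are graded subspaces, and $G^\sigma=0$ for large $\sigma$ because $w$ is bounded.

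By (\ref{comm}), the modes induce commuting operators on $\bigoplus G^\sigma/G^{\sigma+1/m}$. Those of index greater than $\kappa$ annihilate the generator and therefore act as $0$. By (\ref{normal}) and (\ref{der}), $u\mapsto Y_r(u,t)$ induces an algebra homomorphism defined on $U/C_2(U)$.

Lift $y_1,\dots,y_s$ to homogeneous elements of $U$. By (\ref{levi}), the associated graded module is spanned by the monomials $y_{i_1}[\nu_1]\cdots y_{i_l}[\nu_l]w$ satisfying
$$\nu_j\le\kappa,\qquad\sum_j\nu_j\le(\kappa+1)l-\frac{l^2}{s\ell}.$$
By descending induction on $\sigma$, these monomials span $\widetilde W$. The degree $\delta$ of such a monomial satisfies
$$\Re\delta\le\sum_j\nu_j+rhl\le(\kappa+1+rh)l-\frac{l^2}{s\ell}.$$
This gives the second assertion. If $\Re\delta\ge-c$, then $l$ is bounded above and $\sum\nu_j$ is bounded below. Only finitely many monomials remain, and they do not depend on $W$ or $w$. If $s=0$, then $U=K\one$ and there is nothing to prove.
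\epfv

\begin{prop}\label{finite}
The category $\mathcal U$ is equivalent to the category of all modules for a finite-dimensional $K$-algebra $D$.
\end{prop}
\pf
By Lemma \ref{span}, $\LL$ acts locally finitely on every object of $\mathcal U$. On a vector annihilated by the modes of positive index, its minimal polynomial has degree at most $d(0,0)$. Applying this to finite direct sums, we find one nonzero polynomial $\chi$ over $K$ such that $\chi(\LL)$ annihilates all such vectors in all objects. Let $\Phi(W)$ be the generalized kernel of $\chi(\LL)$. The functor $\Phi$ is exact, commutes with direct sums, and is nonzero on nonzero objects.

By the second part of Lemma \ref{span}, the eigenvalues of $\LL$ on modules generated by these vectors have real parts at least some fixed $-c_0$. In any $W\in\mathcal U$, take the largest submodule satisfying this bound. The quotient has no nonzero vector annihilated by the modes of positive index, so it is $0$. Thus the bound holds in all objects.

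The real parts of the weights of $U$ are also bounded below. So there is one $\kappa$ such that the modes of index greater than $\kappa$ annihilate $\Phi(W)$ for every $W$. Let $\langle w\rangle$ denote the submodule generated by $w$. By the first part of Lemma \ref{span}, $\dim\Phi(\langle w\rangle)$ is bounded independently of $W$ and of $w\in\Phi(W)$.

Choose $P_0=\langle w_0\rangle$ with $w_0\in\Phi(P_0)$ for which this dimension is maximal. For $w\in\Phi(W)$, the submodule $\langle(w_0,w)\rangle\subset P_0\oplus W$ projects onto $P_0$. By maximality, $\Phi$ vanishes on the kernel, so the kernel is $0$. Hence $w_0\mapsto w$ extends to a homomorphism, and $\Hom(P_0,W)=\Phi(W)$.

Thus $P_0$ is a compact projective generator of $\mathcal U$. By Morita theory, $\Phi$ is an equivalence onto the modules for $D=\End(P_0)^{\rm op}$. This algebra has dimension $\dim\Phi(P_0)<\infty$.
\epfv

Combining Propositions \ref{svn} and \ref{finite}, we obtain our first main result.

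\begin{thm}\label{main1}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type, and let $r>0$ be rational with denominator $m$. Let $p$ be a symplectic point vanishing on the weights not divisible by $m$. Then $\Wh_{r,p}(V)$ is equivalent to the category of all modules for
$$A^{r,p}(V)=\A_N\otimes D,$$
where $N$ is given by (\ref{N}) and $D$ is finite dimensional. The equivalence sends $W$ to
$$\Phi^{r,p}(W)=\{w\in W\mid x_i[\nu]w=0\mbox{ for all }i\mbox{ and }\nu\ge0,\ \ \chi(\LL)^kw=0\mbox{ for large }k\}.$$
\end{thm}

\begin{cor}
Let $K=\C$. A module $W\in\Wh_{r,p}(V)$ is irreducible, or completely reducible, exactly when $\Phi^{r,p}(W)$ has the same property. The irreducible weak modules with a Whittaker vector of type $(r,p)$ correspond bijectively, up to isomorphism, to pairs consisting of a simple $\A_N$-module and one of the finitely many simple $D$-modules. In particular, there are only finitely many when $r=1$.
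\end{cor}
\pf
The quotient of $D$ by its radical is a finite product of matrix algebras. Now use Theorem \ref{main1} and Proposition \ref{whit}. For $r=1$ we have $N=0$.
\epfv

\begin{rema}
{\rm The theorem allows $D=0$, which would mean that the type $(r,p)$ does not occur. Here are two cases in which it does occur.

If $R_p$ is regular, the surjection in the proof of Proposition \ref{slice} is an isomorphism on the completion of $R_p$. Then $Q=K$ and $U=K\one$, and we can take $D=K$ for every $r$ as in the theorem.

If $r=1$, the contragredient action on the functional $p\circ(-1)^{L(0)}$ generates a weak module inside the full dual of $V$ (see \cite{Li2}). This functional is a Whittaker vector of type $(1,p)$, so $D\ne0$.}
\end{rema}

\section{Irreducible weak modules and $A^{r,\pp}(V)$-modules}

In this section $V$ is defined over $\C$, and we write $V_k=k\otimes_\C V$ and $R_k=k\otimes_\C R$ for an extension field $k$. An irreducible weak module need not contain a Whittaker vector. We shall produce one by localization and extension of scalars.

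Let $W$ be a weak $V_k$-module all of whose vectors are bounded. Let $a\in V^0$, where the superscript is the $m$-degree, and put $A=a[0]$. By (\ref{comm}), $\ad A$ raises the index of a mode $u$ by at least $r$. So for a polynomial $f$, the number of nonzero terms in
\begin{equation}\label{taylor}
f(A)\,uw=\sum_{l\ge0}\frac1{l!}\big((\ad A)^lu\big)f^{(l)}(A)w
\end{equation}
is bounded independently of $f$. It follows that the generalized kernel of $f(A)$ is a submodule.

\begin{prop}
Let $W$ be an irreducible weak $V$-module of slope $r>0$. The $R$-module $\Omega^r(W)$ has exactly one associated prime $\pp$. This prime is different from $R_+$ and contains the image of $V^\alpha$ for $\alpha\ne0$.
\end{prop}
\pf
All vectors of $W$ are bounded, by Lemma \ref{bounded} and irreducibility. Since $R$ is Noetherian, there is an associated prime $\pp$. If $a\in V^0$ maps into $\pp$, the generalized kernel of $a[0]$ is nonzero and hence equals $W$. So $a$ maps into every associated prime. This gives uniqueness. Theorem \ref{slope} gives $\pp\ne R_+$.
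\epfv

We call $\pp$ the {\it leading prime} of $W$. For any prime $\pp$ containing the images of the $V^\alpha$, $\alpha\ne0$, let $K$ be the field of fractions of $R/\pp$. Let $p:R_K\to K$ be the tautological point. We call $\pp$ {\it symplectic} if $p$ is symplectic. This holds whenever the zero set of $\pp$ contains a symplectic closed point, because passing to the generic point can only increase the rank and decrease the dimension of $X_V$ at the point.

Choose $a_1,\dots,a_d\in V^0$ whose images $z_1,\dots,z_d$ form a transcendence basis of $K$ over $\C$. Put $k_j=\C(z_1,\dots,z_j)$. A {\it module with connection} over $k_j$ is a weak $V_{k_j}$-module, all of whose vectors are bounded, with commuting operators $\nabla_1,\dots,\nabla_j$. These are required to commute with the modes of $V$ and to satisfy $[\nabla_i,f]=\partial f/\partial z_i$ for $f\in k_j$. The derivations $\partial/\partial z_i$ extend uniquely to $K$, and we use the same definition over $K$.

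\begin{lemma}\label{step}
Let $k=k_j$, $z=z_{j+1}$ and $A=a_{j+1}[0]$. Let $W$ be a simple module with connection over $k$. Suppose that $w\in\Omega^r(W)$ has annihilator $\ker(R_k\to K)$. Then there is a simple module with connection $W^+$ over $k(z)$ such that $\Omega^r(W^+)$ contains a vector with annihilator $\ker(R_{k(z)}\to K)$. Moreover, $W$ can be recovered from $W^+$.
\end{lemma}
\pf
The $k[A]$-torsion of $W$ is stable under the modes by (\ref{taylor}). It is stable under the $\nabla_i$, since $f(A)v=0$ implies $f(A)^2\nabla_iv=0$. It does not contain $w$, so it is $0$. Put
$$I=k(z)[A,(A-z)^{-1}]\big/k(z)[A],\qquad W^+=I\otimes_{k[A]}W.$$
Let a mode $u$ act by
$$u(f\otimes v)=\sum_{l\ge0}\frac1{l!}\frac{\partial^lf}{\partial A^l}\otimes\big((-\ad A)^lu\big)v.$$
The sum is finite, and $f\otimes v$ is bounded with the same constant as $v$. Before we divide by $k(z)[A]$, each identity (\ref{jac}) applied to $(A-z)^i\otimes v$ is $(A-z)^i$ times an expression polynomial in $i$. It holds for $i\ge0$, and hence for all $i$. So $W^+$ is a weak module. The operators $\nabla_i$, $i\le j$, act by the Leibniz rule, and $\nabla=\nabla_{j+1}$ acts as $\partial/\partial z$ on $I$.

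Let $\delta=(A-z)^{-1}\in I$. The nonzero elements of $k[A]$ act invertibly on $I$, and $I=\bigoplus_{l\ge0}\partial_z^l\,k(A)\delta$. Hence
$$W^+=\bigoplus_{l\ge0}\nabla^lW',\qquad W'=\ker(A-z)=k(A)\delta\otimes_{k[A]}W.$$
The map $v\mapsto\delta\otimes v$ embeds $W$, as a module with connection over $k$, into $W^+/\nabla W^+\cong W'$. Every nonzero $k[A]$-submodule of $W'$ meets $W$. So $W$ is the unique simple subobject of $W^+/\nabla W^+$.

Let $Z\subset W^+$ be a nonzero subobject. Since $[\nabla,z-A]=1$, we have $Z=\bigoplus\nabla^l(Z\cap W')$. The space $Z\cap W'$ is a $k(A)$-subspace, because $z=A$ on $W'$. Its image in $W^+/\nabla W^+$ is the image of $Z$, so it is a subobject and contains $W$. Hence $Z=W^+$.

Finally, $\delta\otimes w\in\Omega^r(W^+)$ and $b[0](\delta\otimes w)=\delta\otimes b[0]w$ for $b\in V$. The $R_{k(z)}$-module generated by this vector is $k(A)\otimes_{k[A]}R_kw$. It is isomorphic to the image of $R_{k(z)}$ in $K$.
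\epfv

\begin{thm}\label{main2}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type, and let $r>0$ be rational with denominator $m$. Let $\pp\subset R$ be a symplectic prime containing the homogeneous elements of weight not divisible by $m$. Let $K$ be its residue field and $d=\dim R/\pp$. There is an $\N$-filtered Noetherian algebra $A^{r,\pp}(V)$ with
$$\gr A^{r,\pp}(V)\cong(\A_N\otimes_KD)[\xi_1,\dots,\xi_d],$$
where $D$ is a finite-dimensional $K$-algebra, which has the following property. Each irreducible weak $V$-module of slope $r$ and leading prime $\pp$ gives a simple $A^{r,\pp}(V)$-module, and two such $V$-modules are isomorphic if and only if the resulting $A^{r,\pp}(V)$-modules are isomorphic.
\end{thm}
\pf
Let $\Wh^\nabla$ be the category of modules with connection over $K$ whose underlying modules lie in $\Wh_{r,p}(V_K)$. By Theorem \ref{main1}, $\Wh_{r,p}(V_K)$ has a compact projective generator $P$ with $\End(P)^{\rm op}=\A_N\otimes_KD$. Let $\mathcal D$ be the algebra of differential operators on $K$ over $\C$. Put $P^\nabla=\mathcal D\otimes_KP$, with $V$ acting on the second factor.

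The filtration by order has associated graded module $P[\xi_1,\dots,\xi_d]$. So $P^\nabla\in\Wh^\nabla$ by Proposition \ref{whit}. Since
$$\Hom_{\Wh^\nabla}(P^\nabla,W)=\Hom_{V_K}(P,W),$$
$P^\nabla$ is a compact projective generator. Hence $\Wh^\nabla$ is equivalent to the category of modules for
$$A^{r,\pp}(V)=\End_{\Wh^\nabla}(P^\nabla)^{\rm op}.$$
Filter this algebra by the order of the image of $P$. As $P$ is compact and projective, the associated graded algebra is $\End(P)^{\rm op}[\xi_1,\dots,\xi_d]$. It is Noetherian, and therefore so is $A^{r,\pp}(V)$.

Now let $W$ be irreducible, of slope $r$ and leading prime $\pp$. Apply Lemma \ref{step} $d$ times. We obtain a simple module with connection $W^\sharp$ over $k_d$, from which $W$ can be recovered. It has a vector $w\in\Omega^r(W^\sharp)$ with $R_{k_d}w\cong K$.

Choose $a_0\in V^0$ whose image $z_0$ generates $K$ over $k_d$. Let $f$ be the minimal polynomial of $z_0$, and put $A=a_0[0]$. The generalized kernel of $f(A)$ is a subobject containing $w$, so it is $W^\sharp$. Let $A_s$ be the semisimple part of $A$. By (\ref{taylor}), applied over a splitting field of $f$, it commutes with all modes. Letting $z_0$ act as $A_s$ makes $W^\sharp$ a $V_K$-module.

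Locally, $A_s$ is a polynomial in $A$ over $k_d$. So $[\nabla_i,A_s]$ commutes with $A_s$. Differentiating $f(A_s)=0$ gives $[\nabla_i,A_s]=\partial z_0/\partial z_i$. Thus $W^\sharp$ is a simple module with connection over $K$, and $w$ is a Whittaker vector of type $(r,p)$.

Each $\nabla_i$ induces a $V_K$-module map $(W^\sharp)^c\to W^\sharp/(W^\sharp)^c$. Its image is continuous, and the target has no Whittaker vector. So the map is $0$. Hence $(W^\sharp)^c$ is a nonzero subobject and equals $W^\sharp$. We conclude that $W^\sharp$ is a simple object of $\Wh^\nabla$ which determines $W$.
\epfv

\begin{cor}\label{all}
Assume that every point of $X_V$ other than the origin is symplectic and that the class of $\omega$ in $A(V)$ is algebraic. Then every irreducible weak $V$-module is determined by a simple module for $A(V)$ or for one of the Noetherian algebras $A^{r,\pp}(V)$.
\end{cor}
\pf
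For positive slope, use Theorem \ref{main2}. For slope $0$, the space $\Omega^0(W)$ is a nonzero $A(V)$-module, so it contains an eigenvector of $L(0)$. This vector generates $W$. Hence $W$ is lower bounded, and Zhu's correspondence \cite{Z} applies.
\epfv

\begin{rema}
{\rm The hypotheses of Corollary \ref{all} hold for $L_k(\mathfrak{sl}_2)$ at nonintegral admissible levels \cite{AdM,A}, where $X_V$ is the nilpotent cone. They also hold for the Deligne series at level $-h^\vee/6-1$ \cite{AM}, where $X_V$ is the closure of the minimal nilpotent orbit. When $V$ is $C_2$-cofinite, $R_+$ is the only prime and no positive slope occurs.}
\end{rema}

\end{document}
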